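\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,float}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\F}{\mathbb F}
\newcommand{\n}{\mathfrak n}

\title[A Short Proof That WPC Does Not Imply APC]{A Short Proof That Weak Polynomial Completeness \\ Does Not Imply Almost Polynomial Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Tran and Nguyen found an extension of domains \(D\subseteq A\) with
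\[
 \Int(D)\subseteq\Int(A)
 \qquad\text{and}\qquad
 \Int(D^n)\nsubseteq\Int(A^n)\quad(n\geq2).
\]
We give a short proof of their theorem. Our ring \(A\) is defined by
conditions on four coefficients of a polynomial, and the proof needs only
Lagrange interpolation and the first-order Taylor formula. The same
construction gives a counterexample over a Noetherian base domain.
\end{abstract}

\maketitle

\section{Introduction}

For a domain \(R\) and an integer \(n\geq1\), write
\[
 \Int(R^n)=\{F\in\Frac(R)[Z_1,\ldots,Z_n]:F(R^n)\subseteq R\},
\]
and abbreviate \(\Int(R^1)\) to \(\Int(R)\); the standard reference for
these rings is \cite{CC}. Following Elliott \cite{E07}, one calls an
extension of domains \(R\subseteq A\) \emph{weakly polynomially complete}
(WPC) when \(\Int(R)\subseteq\Int(A)\), and \emph{almost polynomially
complete} (APC) when \(\Int(R^n)\subseteq\Int(A^n)\) for all \(n\geq1\).

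Every APC extension is WPC. The question of the converse comes from
Elliott's work \cite{E07,E09} and is Problem~22 in the list of Cahen,
Fontana, Frisch, and Glaz \cite{CFFG}. Tran and Nguyen \cite{TN} answered it
in the negative, and theirs is the only proof we know of. They build
Elliott's free WPC extension on two generators as the union of a recursively
defined chain of algebras. They then show that three partial derivatives at
the origin remain integral at every stage of the recursion.

We write down a WPC extension directly. The reason this is possible is that,
in characteristic \(2\), every polynomial \(g(U,W)\) without constant term
satisfies \(g^2\equiv0\) modulo \((U^2,W^2)\). Hence, for any polynomial
\(f\) in one variable and any constant \(a\),
\[
 f(a+g)\equiv f(a)+f'(a)g\pmod{(U^2,W^2)}.
\]
One-variable substitution thus merely rescales \(g\). On the other hand, the
product \(UW\) is nonzero modulo \((U^2,W^2)\), and a polynomial in two
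variables can detect it.

\begin{theorem}[Tran--Nguyen {\cite[Theorem~1.1]{TN}}]\label{thm:main}
Suppose that \(V\) is a discrete valuation domain of characteristic \(2\)
with uniformizer \(\pi\) and infinite residue field, and let
\(D=\F_2+\pi V\). Then \(D\) is a subring of a domain \(A\) for which
\[
 \Int(D)\subseteq\Int(A)
 \qquad\text{and}\qquad
 \Int(D^n)\nsubseteq\Int(A^n)\quad\text{for all }n\geq2.
\]
This applies in particular to \(V=\F_2(s)[t]_{(t)}\) and \(\pi=t\).
\end{theorem}

With \(K=\Frac(V)\), our ring is
\begin{equation}\label{eq:A}
 A=D+VU+VW+VUW+(U^2,W^2)K[U,W].
\end{equation}
Sections~\ref{sec:lemma}--\ref{sec:witness} contain the whole proof and rely
on no cited result. Table~\ref{tab:compare} compares it with the original.

\begin{table}[H]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{0.95\textwidth}{@{}lXX@{}}
\toprule
Step & In \cite{TN} & Here\\
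\midrule
Bound on \(f'(a)\)
& Prove \(\Int(V)=V[Z]\), then study a reduction modulo \(\pi\)
& One interpolation\\
The WPC extension
& Union of a recursively defined chain of algebras
& Formula \eqref{eq:A} and the first-order Taylor formula\\
Excluding the witness
& An auxiliary algebra, second-order product and chain rules, and induction
along the chain
& Read off one coefficient\\
\bottomrule
\end{tabularx}
\caption{The two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\end{table}

Several ingredients are due to Tran and Nguyen: the statement of
Lemma~\ref{lem:derivative}, the witness polynomial of
Section~\ref{sec:witness}, and the idea of watching the coefficients of
\(U\), \(W\), and \(UW\) in characteristic \(2\). Indeed, their auxiliary
algebra is \(A\cap\Int(D^2)\). What we add is that these coefficient
conditions by themselves define a counterexample, for the square-zero reason
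above, so that the free extension is not needed. Interpolation is a standard
tool in this subject \cite[Section~I.3]{CC}. Taylor expansion modulo
\((U^2,W^2)\) was used by Elliott, with Hoffman, Kreil, and McBroom, to
compute integer-valued polynomials on hyper-dual numbers
\cite[Section~2]{E16}.

The case of a Noetherian base domain is left open in \cite[Remark~4.4]{TN}.
Section~\ref{sec:noetherian}, which is not needed for
Theorem~\ref{thm:main}, shows that our construction settles this case too.

\section{The pullback domain and an interpolation lemma}
\label{sec:lemma}

Let \(V\), \(\pi\), and \(D\) be as in Theorem~\ref{thm:main}. Since
\(\pi V\subseteq D\subseteq V\), the domains \(D\) and \(V\) have the same
quotient field \(K\).

\begin{lemma}\label{lem:derivative}
If \(f\in\Int(D)\) and \(a\in D\), then \(f'(a)\in V\).
\end{lemma}

\begin{proof}
The polynomial \(h(T)=f(a+\pi T)\) maps \(V\) into
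\(D=\pi V\cup(1+\pi V)\). As \(V/\pi V\) is infinite, the pigeonhole
principle gives \(\varepsilon\in\{0,1\}\) and elements
\(t_0,t_1,\ldots\in V\) with distinct residues such that
\(h(t_i)\in\varepsilon+\pi V\) for all \(i\). The differences \(t_i-t_j\)
with \(i\neq j\) are units of \(V\), so for \(d\geq\deg h\) Lagrange's
formula yields
\[
 h(T)-\varepsilon
 =\sum_{i=0}^{d}\bigl(h(t_i)-\varepsilon\bigr)
   \prod_{\substack{0\leq j\leq d\\ j\neq i}}\frac{T-t_j}{t_i-t_j}
 \in\pi V[T].
\]
The coefficient of \(T\) on the left is \(\pi f'(a)\). Hence
\(f'(a)\in V\).
\end{proof}

\section{Square-zero elements and an explicit extension}
\label{sec:extension}

Let \(R\subseteq B\) be domains of characteristic \(2\) with the same
quotient field \(Q\); for Theorem~\ref{thm:main} they will be \(D\) and
\(V\). In the polynomial ring \(Q[U,W]\), put
\[
 I=(U^2,W^2),\qquad N=BU+BW+BUW+I,\qquad A(R,B)=R+N.
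\]
Thus a polynomial lies in \(A(R,B)\) exactly when its constant term lies in
\(R\) and its coefficients of \(U\), \(W\), and \(UW\) lie in \(B\).

\begin{proposition}\label{prop:WPC}
Assume that \(f'(a)\in B\) for all \(f\in\Int(R)\) and \(a\in R\). Then
\(A(R,B)\) is a domain and a WPC extension of \(R\).
\end{proposition}

\begin{proof}
The set \(N\) is a \(B\)-module, and \(N\cdot N\subseteq BUW+I\subseteq N\).
So \(R+N\) is a subring of the domain \(Q[U,W]\).

Take \(f\in\Int(R)\), \(a\in R\), and \(g\in N\). Write \(g=Ug_1+Wg_2\) with
\(g_1,g_2\in Q[U,W]\). In characteristic \(2\) we get
\(g^2=U^2g_1^2+W^2g_2^2\in I\), and Taylor's formula gives
\[
 f(a+g)\in f(a)+f'(a)g+g^2Q[U,W]\subseteq R+BN+I=R+N.
\]
Therefore \(f\) maps \(A(R,B)\) into itself.
\end{proof}

\section{The witness in two variables}
\label{sec:witness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(A=A(D,V)\), which is the ring \eqref{eq:A}. By
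Lemma~\ref{lem:derivative} and Proposition~\ref{prop:WPC}, it is a domain
containing \(D\), and \(\Int(D)\subseteq\Int(A)\). For \(n\geq2\), let
\[
 \Phi=\frac{(Z_1^2+Z_1)(Z_2^2+Z_2)}{\pi}\in K[Z_1,\ldots,Z_n].
\]
Each \(x\in D\) has residue \(0\) or \(1\), so \(x^2+x\in\pi V\). Hence
\(\Phi(D^n)\subseteq\pi V\subseteq D\), that is, \(\Phi\in\Int(D^n)\). The
point \((U,W,0,\ldots,0)\) lies in \(A^n\), but the coefficient of \(UW\) in
\(\Phi(U,W,0,\ldots,0)\) is \(1/\pi\notin V\). This value is therefore not
in \(A\), and \(\Phi\notin\Int(A^n)\).

Finally, \(\F_2(s)[t]_{(t)}\) satisfies the hypotheses on \(V\), since it
is a discrete valuation domain with uniformizer \(t\) and residue field
\(\F_2(s)\).
\end{proof}

\begin{remark}
The free WPC extension \(\Int_w(D^2)\) used in \cite{TN} is the least subring
of \(K[U,W]\) that contains \(D[U,W]\) and is mapped into itself by every
\(f\in\Int(D)\). Our ring \(A\) has both properties, so it contains
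\(\Int_w(D^2)\). Thus the proof also recovers the strict inclusion
\(\Int_w(D^2)\subsetneq\Int(D^2)\).
\end{remark}

\section{A Noetherian base domain}
\label{sec:noetherian}

Proposition~\ref{prop:WPC} does not require \(B\) to be a valuation domain.
This gives the following further example.

\begin{proposition}
Let \(S=\F_4[s,t]\), \(\n=(s,t)S\), and \(R=\F_2[s,t]+\n^2\). Then \(R\) is
a Noetherian domain, and it has a WPC extension \(A\) with
\(\Int(R^n)\nsubseteq\Int(A^n)\) for all \(n\geq2\).
\end{proposition}

\begin{proof}
The ring \(R\) is an \(\F_2[s,t]\)-submodule of the finite module \(S\), so
it is Noetherian. Put \(B=\F_2+\n\). Since
\(s^2S\subseteq R\subseteq B\subseteq S\), the domains \(R\) and \(B\) have
the same quotient field.

Let \(f\in\Int(R)\) have degree at most \(d\). Interpolation at
\(1,s,\ldots,s^d\) shows that the coefficients of \(f\) lie in
\(\F_4(s)[t]\), and interpolation at \(1,t,\ldots,t^d\) shows that they lie
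in \(\F_4(t)[s]\). By unique factorization these two rings intersect in
\(S\), so \(f\in S[Z]\). For \(a\in R\), Taylor's formula now gives
\[
 sf'(a)\in f(a+s)-f(a)+s^2S\subseteq R.
\]
The coefficient of \(s\) in an element of \(R\) lies in \(\F_2\). Hence so
does the constant term of \(f'(a)\in S\), which means that \(f'(a)\in B\).
By Proposition~\ref{prop:WPC}, \(A=A(R,B)\) is a WPC extension of \(R\).

Choose \(\omega\in\F_4\setminus\F_2\), and for \(n\geq2\) let
\(\Psi=\omega(Z_1^2+Z_1)(Z_2^2+Z_2)\). Since \(x^2+x\in\n\) for \(x\in R\),
we have \(\Psi(R^n)\subseteq\n^2\subseteq R\). The coefficient of \(UW\) in
\(\Psi(U,W,0,\ldots,0)\) is \(\omega\notin B\), so
\(\Psi\in\Int(R^n)\setminus\Int(A^n)\).
\end{proof}

\begin{thebibliography}{9}
\footnotesize

\bibitem{CC}
P.-J. Cahen and J.-L. Chabert,
\emph{Integer-Valued Polynomials},
Mathematical Surveys and Monographs 48, American Mathematical Society,
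Providence, RI, 1997.

\bibitem{CFFG}
P.-J. Cahen, M. Fontana, S. Frisch, and S. Glaz,
Open problems in commutative ring theory,
in \emph{Commutative Algebra}, Springer, New York, 2014, 353--375.

\bibitem{E07}
J. Elliott,
Universal properties of integer-valued polynomial rings,
\emph{J. Algebra} 318 (2007), 68--92.

\bibitem{E09}
J. Elliott,
Some new approaches to integer-valued polynomial rings,
in \emph{Commutative Algebra and Its Applications}, de Gruyter, Berlin,
2009, 223--237.

\bibitem{E16}
J. Elliott,
Integer-valued polynomials on commutative rings and modules,
arXiv:1608.00171, 2016.

\bibitem{TN}
V.-H. Tran and T. M. Nguyen,
Weak polynomial completeness does not imply almost polynomial completeness,
arXiv:2609.05891, 2026.

\end{thebibliography}

\end{document}
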